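\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb CP}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[CR minimal immersions of $3$-manifolds into $\CP^n$]
{CR minimal immersions of $3$-manifolds\\ into $\CP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Yin and Li classified the equivariant CR minimal immersions from $S^3$
into $\CP^n$. We classify all linearly full CR minimal immersions of
$3$-manifolds into $\CP^n$, $n\ge3$, with no assumption of symmetry,
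curvature or completeness. Each is either a join of two holomorphic curves
with proportional metrics or an explicit Levi-flat helicoid. In particular
we determine all such immersions of $S^3$. Non-equivariant ones exist for
every $n\ge3$, while those which are embedded or have constant scalar
curvature are equivariant.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

We give $\CP^n$ its complex structure $J$ and the Fubini--Study metric $g$
of holomorphic sectional curvature $4$. The holomorphic curves of constant
curvature in $\CP^n$ were determined by Calabi \cite{Ca}, and the minimal
$2$-spheres of constant curvature by Bolton, Jensen, Rigoli and Woodward
\cite{BJRW}. In dimension three, attention has centred on totally real
immersions (see e.g.\ \cite{FPX}) and on CR immersions. In this paper an
immersion $\varphi$ of a connected $3$-manifold $M$ into $\CP^n$ is called
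\emph{CR} if $TM$ contains a $J$-invariant plane field $V_2$. The line field
$V_1=V_2^\perp$ then satisfies $JV_1\subset T^\perp M$. The immersion is
\emph{linearly full} if its image lies in no hyperplane. Two immersions are
\emph{equivalent} if they differ by a diffeomorphism of the domains and a
holomorphic isometry of $\CP^n$.

Li \cite{Li} found the ${\rm SU}(2)$-equivariant CR minimal immersions of
$S^3$ with constant sectional curvature. Li and Huang \cite{LH} removed the
equivariance from this result, and Hu, Yin and Li \cite{HYL} removed the
curvature condition instead. To state the theorem of \cite{HYL}, define
$t(\lambda)\in[\frac\pi6,\frac\pi4]$ for $\lambda\in[0,1]$ by
\begin{equation}\label{eq:t}
\tan^2t(\lambda)=\frac{2}{3(1-\lambda)+\sqrt{9(1-\lambda)^2+4\lambda}},
\end{equation}
and let $F_k(z,w)=\big(\binom kj^{1/2}z^{k-j}w^j\big)_{0\le j\le k}$ be the
Veronese map. Apart from one hypersurface of $\CP^2$, the linearly full
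equivariant CR minimal immersions of $S^3\subset\C^2$ are
\begin{equation}\label{eq:hom}
\varphi_{k,\ell}=[\cos t\,F_k,\ \sin t\,F_\ell],\qquad
k>\ell\ge0,\quad t=t(\ell/k),\quad n=k+\ell+1 .
\end{equation}
For results on CR submanifolds under conditions on the second fundamental
form or the normal connection, see \cite{DO,ZSZ}.

We show that for $n\ge3$ both hypotheses can be dropped at once, and that the
classification is local.

\begin{theorem}\label{thm:main}
Let $\varphi:M^3\to\CP^n$ $(n\ge3)$ be a linearly full CR minimal immersion.
After a holomorphic isometry, exactly one of the following holds, where
$(\theta,\zeta)\in\R\times\C$ are suitable local coordinates.
\begin{enumerate}
\item[(1)] {\rm(Joins.)} There are a splitting
$\C^{n+1}=\C^{p+1}\oplus\C^{q+1}$ and a constant $\lambda\in[0,1]$ such that,
near every point,
\[
\varphi=\Big[\cos t\;e^{i\theta}\frac{F(\zeta)}{|F(\zeta)|},\
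\sin t\,\frac{H(\zeta)}{|H(\zeta)|}\Big],\qquad t=t(\lambda).
\]
Here $F,H$ are holomorphic maps into $\C^{p+1}\setminus\{0\}$ and
$\C^{q+1}\setminus\{0\}$, the curve $[F]$ is immersed, and
$[H]^*g=\lambda\,[F]^*g$.
\item[(2)] {\rm(Helicoids.)} There are constants $0<a_1<\dots<a_m$ and
$c_j>0$ such that, near every point of a dense open set,
\[
\varphi=\big[c_0,\ c_1e^{a_1^2\zeta+ia_1\theta},\ c_1e^{a_1^2\zeta-ia_1\theta},
\ \dots,\ c_me^{a_m^2\zeta+ia_m\theta},\ c_me^{a_m^2\zeta-ia_m\theta}\big].
\]
Either $n=2m$, or $n=2m-1$ and the entry $c_0$ is omitted.
\end{enumerate}
Conversely, all the maps in {\rm(1)} and {\rm(2)} are CR minimal immersions.
\end{theorem}

For the $3$-sphere this gives a global description by polynomials.

\begin{theorem}\label{thm:sphere}
Up to equivalence, the linearly full CR minimal immersions $S^3\to\CP^n$
$(n\ge3)$ are exactly the maps
\begin{equation}\label{eq:sphere}
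\varphi(z,w)=\Big[\cos t\,\frac{F(z,w)}{|F(z,w)|},\
\sin t\,\frac{H(z,w)}{|H(z,w)|}\Big],\qquad t=t(\ell/k).
\end{equation}
Here $F,H$ are homogeneous polynomial maps of degrees $k>\ell\ge0$, each with
linearly independent components and no zero in $\C^2\setminus\{0\}$, such that
$[F]$ is an immersion of $\CP^1$ and $|F|^{2\ell}=|H|^{2k}$. Moreover:
\begin{enumerate}
\item[(1)] If $\gcd(k,\ell)=1$, then $\varphi$ is equivalent to
$\varphi_{k,\ell}$.
\item[(2)] If $\gcd(k,\ell)>1$, there are examples in $\CP^{k+\ell+1}$ with
non-constant scalar curvature. In particular, non-equivariant examples exist
for every $n\ge3$.
\item[(3)] If $\varphi$ is an embedding, then $n=2k$ and $\varphi$ is
equivalent to $\varphi_{k,k-1}$.
\end{enumerate}
\end{theorem}

The next theorem recovers the lists of \cite{LH} and \cite{HYL} from a weak
intrinsic hypothesis. For $k\ge\ell\ge0$, $k\ge1$ and $t=t(\ell/k)$, put
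\[
M_{k,\ell}=\big\{[\cos t\,e^{i\theta}F_k(z,w),\ \sin t\,F_\ell(z,w)]:
\theta\in\R,\ (z,w)\in S^3\big\}.
\]
This homogeneous submanifold is $\varphi_{k,\ell}(S^3)$ if $k>\ell$, and is
diffeomorphic to $S^1\times S^2$ if $k=\ell$.

\begin{theorem}\label{thm:scal}
Let $\varphi:M^3\to\CP^n$ be a linearly full CR minimal immersion with
constant scalar curvature.
\begin{enumerate}
\item[(1)] If $n\ge3$, then $\varphi(M)$ is congruent to an open subset of
some $M_{k,\ell}$. If $M=S^3$, then $k>\ell$ and $\varphi$ is equivalent to
$\varphi_{k,\ell}$.
\item[(2)] If $n=2$, $M$ is closed and $|{\rm Ric}|$ is also constant, then
$\varphi$ covers the minimal geodesic sphere or the minimal tube around the
standard conic.
\end{enumerate}
\end{theorem}

The restriction $n\ge3$ in Theorem \ref{thm:main} is necessary. Every real
hypersurface of $\CP^2$ is CR, and the minimal ones depend locally on arbitrary
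functions of two variables. Theorem \ref{thm:scal}\,(2) is only a short
deduction from the recent preprints \cite{GLLY,DK}, which are used nowhere
else. We have not been able to remove its condition on $|{\rm Ric}|$. To do so
would be to prove the strong Chern conjecture for Hopf-invariant hypersurfaces
of $S^5$.

The frames below are those of \cite{Li,HYL}, and the joins extend the
construction \eqref{eq:hom}, with the same angle $t$. Balancing orthogonal
blocks by constant coefficients is a familiar source of minimal immersions;
see \cite{Zh} for a general treatment. The main point here is the converse:
minimality alone forces $V_1$ to be spanned by a Killing field of $\CP^n$.

Section \ref{sect:2} contains the structure equations. In Section \ref{sect:3}
we construct the Killing field. Section \ref{sect:4} verifies the examples,
and Section \ref{sect:5} shows that there are no others. Theorems
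\ref{thm:sphere} and \ref{thm:scal} are proved in Section \ref{sect:6}.

\section{CR immersions of $3$-manifolds into $\CP^n$}\label{sect:2}

\subsection{Basic formulae}

Let $\langle\cdot,\cdot\rangle$ be the Hermitian product of $\C^{n+1}$, linear
in the first argument. Let $\varphi=[e_0]$ be a CR immersion, where $e_0$ is a
local unit lift, and identify $T_{[e_0]}\CP^n$ with $e_0^\perp$. Choose a local
orthonormal frame $X_1\in V_1$, $X_2\in V_2$, $X_3=JX_2$ with dual frame
$\{\omega_j\}$, and put
\[
\omega=\omega_2+i\omega_3,\quad Z=\tfrac12(X_2-iX_3),\quad
e_1=\varphi_*X_1,\quad e_2=\varphi_*X_2 .
\]
Then $e_0,e_1,e_2$ are a unitary frame of a bundle $E$, and
\begin{equation}\label{eq:frame}
\left\{
\begin{aligned}
de_0&=i\rho_0e_0+\omega_1e_1+\omega e_2,\\
de_1&=-\omega_1e_0+i\rho_1e_1-\sigma e_2+\Theta_1,\\
de_2&=-\bar\omega e_0+\bar\sigma e_1+i\rho_2e_2+\Theta_2,
\end{aligned}\right.
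\end{equation}
with real forms $\rho_j$ and $E^\perp$-valued forms $\Theta_j$. Conversely, if
unitary vectors $e_0,e_1,e_2$ satisfy the first equation for a coframe
$\omega_1,\omega,\bar\omega$ with $\omega_1$ real, then $[e_0]$ is a CR
immersion. Put $\beta=\rho_1-\rho_0$. The components of $d^2e_0=0$ are
\begin{equation}\label{eq:first}
\begin{gathered}
d\rho_0=i\omega\wedge\bar\omega,\qquad
d\omega_1=-i\beta\wedge\omega_1-\bar\sigma\wedge\omega,\\
d\omega=i(\rho_0-\rho_2)\wedge\omega+\sigma\wedge\omega_1,\qquad
\omega_1\wedge\Theta_1+\omega\wedge\Theta_2=0 .
\end{gathered}
\end{equation}
Since $\omega\wedge\bar\omega$ is closed, the third equation shows that the
coefficient of $\omega$ in $\sigma$ is imaginary. Thus
\[
\sigma=\mu\omega_1+is\omega-\tau\bar\omega,\qquad s\ \text{real}.
\]
The real part of the second equation is
\begin{equation}\label{eq:domega1}
d\omega_1=\kappa\wedge\omega_1-is\,\omega\wedge\bar\omega,\qquad
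\kappa:=\tfrac12(\bar\mu\omega+\mu\bar\omega),
\end{equation}
and its imaginary part gives
$i\beta\equiv\frac12(\bar\mu\omega-\mu\bar\omega)$ modulo $\omega_1$. The form
$\kappa$ is independent of the frame, and $V_2$ is integrable if and only if
$s=0$. By Cartan's lemma, $\Theta_1$ and $\Theta_2$ have no
$\bar\omega$-component, and $\Theta_1(Z)=\Theta_2(X_1)$.

The second fundamental form is read off from \eqref{eq:frame}:
\begin{gather*}
B(\cdot,X_1)=\beta\,ie_1+\Theta_1,\qquad
B(\cdot,X_2)=-(\im\sigma)\,ie_1+\Theta_2,\\
B(\cdot,X_3)=(\re\sigma)\,ie_1+i\Theta_2 .
\end{gather*}
Its trace is $(\beta(X_1)-2s)\,ie_1+\Theta_1(X_1)$. This proves the following
lemma.

\begin{lemma}\label{lem:min}
A CR immersion is minimal if and only if $\beta(X_1)=2s$ and
$\Theta_1(X_1)=0$. In that case there are sections $\Lambda,\Pi$ of $E^\perp$
with
\begin{equation}\label{eq:min}
i\beta=2is\omega_1+\tfrac12(\bar\mu\omega-\mu\bar\omega),\quad
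\Theta_1=\omega\Lambda,\quad \Theta_2=\omega_1\Lambda+\omega\Pi .
\end{equation}
\end{lemma}

\subsection{The local leaf space}

Until the end of Section \ref{sect:3}, $\varphi$ is a linearly full CR minimal
immersion and $n\ge3$. Minimal submanifolds of $\CP^n$ are real analytic, and
we use analytic frames. In particular, the restriction of $\varphi$ to any
nonempty open set is linearly full.

\begin{lemma}\label{lem:tau}
We have $\tau=0$.
\end{lemma}

\begin{proof}
The $E^\perp$-component of $d^2e_1=0$ is
\[
(d\omega-i\rho_1\wedge\omega)\Lambda-\omega\wedge(d\Lambda)^\perp
+\sigma\wedge(\omega_1\Lambda+\omega\Pi)=0 .
\]
Modulo $\omega$ we have
$d\omega\equiv\sigma\wedge\omega_1\equiv\tau\omega_1\wedge\bar\omega$, so
$2\tau\Lambda=0$. On an open set where $\tau\ne0$ we therefore have
$\Lambda=0$, and then $\Pi=0$ because $\sigma\wedge\omega\ne0$. So $E$ is a
constant $3$-dimensional subspace there, which contradicts fullness.
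\end{proof}

Let $\Sigma$ be a local leaf space of $V_1$. A function or form is
\emph{basic} if it is pulled back from $\Sigma$. By Lemma \ref{lem:tau},
\[
d\omega=i\psi\wedge\omega,\qquad \psi:=\rho_0-\rho_2-s\omega_1 .
\]
After changing the phase of $e_2$ we may assume that $\psi(X_1)=0$. Then
$\omega$ is basic and makes $\Sigma$ a Riemann surface with metric
$\omega\bar\omega$. Its connection form is $\psi$, so $\psi$ is basic and
$i\,d\psi=-\frac12K\omega\wedge\bar\omega$, where the Gaussian curvature $K$
is basic. After multiplying $e_0,e_1,e_2$ by a common phase we may also assume
that $\rho_0(X_1)=0$. As $d\rho_0$ is basic, so is $\rho_0$.

A function $y$ has \emph{weight} $j$ if it is multiplied by $e^{ij\vartheta}$
when $\omega$ is multiplied by $e^{i\vartheta}$, with $\vartheta$ basic. Thus
$\mu,s,\bar\mu$ have weights $1,0,-1$. Define functions $\dot y=X_1y$,
$\partial y$ and $\db y$, of weights $j$, $j-1$ and $j+1$, by
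\[
dy-ij\psi y=\dot y\,\omega_1+(\partial y)\,\omega+(\db y)\,\bar\omega .
\]
The operators $\partial,\db$ obey the Leibniz rule and preserve basic
functions. Differentiating this equation and using \eqref{eq:domega1}, we get
\begin{gather}
\db\dot y=X_1(\db y)-\tfrac12\mu\dot y,\qquad
\partial\dot y=X_1(\partial y)-\tfrac12\bar\mu\dot y,\label{eq:C1}\\
\partial\db y-\db\partial y=is\dot y+\tfrac12jKy .\label{eq:C2}
\end{gather}

\subsection{The Codazzi equations}

\begin{lemma}\label{lem:cod}
With $r=\re\partial\mu$ we have
\begin{equation}\label{eq:cod}
\db\mu=-\mu^2,\qquad \db s=-s\mu+\tfrac i4\dot\mu,\qquad
\partial\mu=r+i\dot s .
\end{equation}
\end{lemma}

\begin{proof}
We compute modulo $\omega$, so that $d\omega\equiv0$, $\Theta_1\equiv0$ and
$\sigma\equiv\mu\omega_1$. The $e_2$- and $e_1$-components of $d^2e_1=0$,
together with $d\rho_0\equiv0$, give
\[
d\sigma\equiv i(\beta+\psi+s\omega_1)\wedge\sigma,\qquad
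i\,d\beta\equiv-\sigma\wedge\bar\sigma .
\]
By \eqref{eq:domega1} and \eqref{eq:min}, these say respectively that
\[
\db\mu+\tfrac12\mu^2=-\tfrac12\mu^2,\qquad
-2i\db s-is\mu-\tfrac12\dot\mu=is\mu .
\]
This proves the first two equations. Differentiating \eqref{eq:domega1} gives
$d\kappa\wedge\omega_1=i\dot s\,\omega_1\wedge\omega\wedge\bar\omega$, that is,
$\im\partial\mu=\dot s$.
\end{proof}

\section{The Killing field of a CR minimal immersion}\label{sect:3}

The system \eqref{eq:cod} is overdetermined. Its prolongation gives the key
fact of the paper.

\begin{proposition}\label{prop:basic}
The functions $\mu$ and $s$ are basic.
\end{proposition}

\begin{proof}
Put $\nu=\dot\mu$. From \eqref{eq:C1} and \eqref{eq:cod},
\begin{equation}\label{eq:rules}
\begin{gathered}
\db\nu=-\tfrac52\mu\nu,\qquad \db\dot\nu=-\tfrac52\nu^2-3\mu\dot\nu,\\
\db\dot s=-\tfrac32\mu\dot s-s\nu+\tfrac i4\dot\nu,\qquad
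\db\bar\mu=r-i\dot s .
\end{gathered}
\end{equation}
By \eqref{eq:C2}, $\db\partial\mu=-2\mu(r+i\dot s)-is\nu-\frac12K\mu$.
Subtracting $i\db\dot s$, we obtain
\begin{equation}\label{eq:dr}
4\db r=\dot\nu-8\mu r-2i\mu\dot s-2K\mu .
\end{equation}

\emph{Step 1. The function $N=r-3s^2+\frac14|\mu|^2$ is basic.}
By \eqref{eq:C2}, $2\im\partial\db s=s\dot s$. On the other hand,
$\partial s=-s\bar\mu-\frac i4\bar\nu$ and
$\partial\nu=\dot r+i\ddot s-\frac12\bar\mu\nu$, so
\[
\partial\db s=s|\mu|^2+\tfrac i4\mu\bar\nu-s(r+i\dot s)
+\tfrac i4\big(\dot r+i\ddot s-\tfrac12\bar\mu\nu\big).
\]
Taking imaginary parts gives $\dot r+\frac12\re(\bar\mu\nu)=6s\dot s$, which is
$\dot N=0$.

\emph{Step 2. Two polynomials in $\mu$.}
Let $\mathcal P_d$ denote the polynomials in $\mu$ of degree at most $d$ with
basic coefficients. Since $\db(a\mu^d)=(\db a)\mu^d-d\,a\mu^{d+1}$, the
operator $\db$ maps $\mathcal P_d$ to $\mathcal P_{d+1}$. By \eqref{eq:cod},
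\eqref{eq:rules} and \eqref{eq:dr},
\[
4\db N=\dot\nu-6is\nu-3i\mu\dot s+\mu\big(24s^2-7r-2K-|\mu|^2\big).
\]
Substituting $r=N+3s^2-\frac14|\mu|^2$, we find
\[
G:=\dot\nu-6is\nu-3i\mu\dot s+3\mu s^2+\tfrac34\mu|\mu|^2
=4\db N+(7N+2K)\mu\in\mathcal P_1 .
\]
To differentiate $G$ we use \eqref{eq:rules} and
\begin{align*}
\db(s\nu)&=-\tfrac72s\mu\nu+\tfrac i4\nu^2,\\
\db(\mu\dot s)&=-\tfrac52\mu^2\dot s-s\mu\nu+\tfrac i4\mu\dot\nu,\\
\db(\mu s^2)&=-3\mu^2s^2+\tfrac i2s\mu\nu,\\
\db(\mu|\mu|^2)&=\mu^2\big(N+3s^2-i\dot s-\tfrac94|\mu|^2\big).
\end{align*}
The result is
\begin{align*}
\db G&=-\nu^2-\tfrac94\mu\dot\nu+\tfrac{51}2is\mu\nu+\tfrac{27}4i\mu^2\dot s
-\tfrac{27}4\mu^2s^2-\tfrac{27}{16}\mu^2|\mu|^2+\tfrac34N\mu^2\\
&=-\tfrac94\mu G-\nu^2+12is\mu\nu+\tfrac34N\mu^2 .
\end{align*}
Hence
\[
Q:=\nu^2-12is\mu\nu\in\mathcal P_2 .
\]
Put $L=30is\mu^2\nu$. Then $\db Q=-2\mu\nu^2+54is\mu^2\nu$ and
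$\db L=-\frac{11}2\mu L-\frac{15}2\mu^2\nu^2$, while
$\mu^2\nu^2=\mu^2Q+\frac25\mu L$. Therefore
\begin{equation}\label{eq:QL}
L=\db Q+2\mu Q,\qquad 2\db L+17\mu L+15\mu^2Q=0 .
\end{equation}

\emph{Step 3. Conclusion.}
Suppose that $\nu$ has no zero on a small flow box of $X_1$. Then $\mu$ takes
infinitely many values on each leaf of the box. So a polynomial in $\mu$ with
basic coefficients vanishes there only if all its coefficients do.

Let $Q\in\mathcal P_d$ with $d\le2$, and let $a$ be its coefficient of $\mu^d$.
By the first equation of \eqref{eq:QL}, $L\in\mathcal P_{d+1}$, with
coefficient $(2-d)a$ at $\mu^{d+1}$. The coefficient of $\mu^{d+2}$ in the
second equation is then
\[
\big[(15-2d)(2-d)+15\big]\,a=0 .
\]
The bracket equals $15,28,45$ for $d=2,1,0$. Taking these values of $d$ in turn
gives $Q=0$. Hence $L=0$ and $\mu^2\nu^2=0$. So $\mu$ vanishes on the box,
which contradicts $\nu\ne0$.

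Thus $\mu$ is basic, and so is $r=\re\partial\mu$. By Step 1, $s^2$ is basic,
and hence so is $s$.
\end{proof}

We now pass from the intrinsic geometry to $\CP^n$. The argument is modelled on
the analytic continuation behind Calabi's rigidity theorem \cite{Ca}.

\begin{theorem}\label{thm:killing}
There are a Hermitian endomorphism $A$ of $\C^{n+1}$, a positive function $u$
on $M$, a constant $c$ and an orientation of $V_1$ such that
\begin{gather}
d\log u=\kappa,\qquad su^2=c,\label{eq:u}\\
iAe_0=ue_1,\qquad A^2e_0=u^2e_0+2su\,Ae_0+u^2\mu e_2 .\label{eq:A}
\end{gather}
\end{theorem}

\begin{proof}
We first work on a small flow box $U$. By Proposition \ref{prop:basic} and
\eqref{eq:cod}, $\kappa$ is basic and closed, and $ds=-2s\kappa$. So there is a
basic function $u>0$ satisfying \eqref{eq:u}. By \eqref{eq:domega1}, the field
$Y=uX_1$ preserves $\omega_1$. It also preserves $\omega$, so it commutes with
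$Z$ and $\bar Z$. From \eqref{eq:frame} and Lemma \ref{lem:min},
\begin{equation}\label{eq:Y}
\begin{gathered}
\bar Ze_0=i\rho_0(\bar Z)e_0,\qquad Ze_0=i\rho_0(Z)e_0+e_2,\\
Ye_0=ue_1,\qquad Y^2e_0=u^2(-e_0+2ise_1-\mu e_2),
\end{gathered}
\end{equation}
and all the coefficients are basic.

Let $\mathcal W$ be the span, over the basic functions, of $Z^je_0$ and
$Z^jYe_0$ for $j\ge0$. It is stable under $Z$, and by \eqref{eq:Y} under $Y$.
It contains $\bar Ze_0$ and $\bar ZYe_0=Y\bar Ze_0$. Since $[\bar Z,Z]$ is a
combination of $Y,Z,\bar Z$ with basic coefficients, induction on $j$ shows
that $\mathcal W$ is stable under $\bar Z$. Moreover $\langle e_0,e_0\rangle=1$,
$\langle Ye_0,e_0\rangle=0$ and
\[
\langle Z\xi,e_0\rangle=Z\langle\xi,e_0\rangle-\langle\xi,\bar Ze_0\rangle .
\]
By induction, $\langle\xi,e_0\rangle$ is basic for all $\xi\in\mathcal W$.

Now consider, for $x,y\in U$,
\[
\chi(x,y)=\langle Ye_0(x),e_0(y)\rangle+\langle e_0(x),Ye_0(y)\rangle .
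\]
If $D$ is any product of $Y,Z,\bar Z$ acting in the variable $x$, then
$D\chi|_{x=y}=Y\langle De_0,e_0\rangle=0$. By analyticity $\chi=0$. As the
vectors $e_0(x)$ span $\C^{n+1}$, it follows that $e_0(x)\mapsto Ye_0(x)$
extends to a well-defined skew-Hermitian map $iA$. Then $Y^2e_0=-A^2e_0$, and
\eqref{eq:Y} gives \eqref{eq:A} on $U$.

The condition $iAe_0\in\R e_1$ is analytic and independent of the frame, so it
holds on all of $M$. Locally write $iAe_0=ue_1$. The equation $du=u\kappa$
persists by analyticity, so $u$ has no zeros, and we orient $V_1$ so that
$u>0$. The remaining identities also persist by analyticity.
\end{proof}

\section{Existence of CR minimal immersions}\label{sect:4}

\subsection{Joins}

We use the following standard fact. If a unit vector function $v$ satisfies
$dv=i\alpha v+\vartheta\xi$, with a complex $1$-form $\vartheta$ and
$\xi\perp v$, then
\begin{equation}\label{eq:curve}
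[v]^*g=|\xi|^2\vartheta\bar\vartheta,\qquad
d\alpha=i|\xi|^2\vartheta\wedge\bar\vartheta .
\end{equation}

Let $\Sigma$ be a Riemann surface, $f:\Sigma\to\CP^p$ a holomorphic immersion,
and $h:\Sigma\to\CP^q$ a holomorphic map with $h^*g=\lambda f^*g$ for a
constant $\lambda\in[0,1]$. For $t\in(0,\frac\pi2)$ define a circle bundle over
$\Sigma$ by
\[
M_{f,h}=\big\{(x,[\cos t\,v+\sin t\,v']):\ v\in f(x),\ v'\in h(x),\
|v|=|v'|=1\big\}.
\]
Its projection $\varphi_{f,h}$ to $\CP^{p+q+1}$ will be called the \emph{join}
of $f$ and $h$. Locally it is given by the formula in Theorem
\ref{thm:main}\,(1).

\begin{proposition}\label{prop:join}
The join is a CR immersion with $\mu=0$. It is minimal if and only if
$t=t(\lambda)$.
\end{proposition}

\begin{proof}
Let $\vartheta$ be a unitary $(1,0)$-form for $f^*g$. Then
\[
dv=i\alpha v+\vartheta\xi,\qquad dv'=i\alpha'v'+\vartheta\xi',
\]
with $\xi\perp v$, $\xi'\perp v'$, $|\xi|^2=1$ and $|\xi'|^2=\lambda$. Put
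$\delta=\cos^2t+\lambda\sin^2t$ and
\begin{gather*}
e_0=\cos t\,v+\sin t\,v',\qquad e_1=i(\sin t\,v-\cos t\,v'),\\
e_2=\delta^{-1/2}(\cos t\,\xi+\sin t\,\xi').
\end{gather*}
The first equation of \eqref{eq:frame} holds with the coframe
$\omega_1=\sin t\cos t\,(\alpha-\alpha')$, $\omega=\sqrt\delta\,\vartheta$.
Further, $\beta=-\cos2t\,(\alpha-\alpha')=-2\cot2t\,\omega_1$, and $\Theta_1$
is a multiple of $\omega$. By \eqref{eq:curve} and \eqref{eq:domega1},
\[
\mu=0,\qquad s=-(1-\lambda)\,\delta^{-1}\sin t\cos t .
\]
By Lemma \ref{lem:min}, the join is minimal if and only if $s=-\cot2t$, that
is,
\[
\lambda\tan^4t+3(1-\lambda)\tan^2t-1=0 .
\]
The only solution is \eqref{eq:t}.
\end{proof}

\subsection{Helicoids}

\begin{proposition}\label{prop:hel}
For $m\ge2$, the map in Theorem {\rm\ref{thm:main}\,(2)} is a CR minimal
immersion of $\R\times\C$ with $s=0$ and $\mu$ nowhere zero.
\end{proposition}

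\begin{proof}
The map is $[\Psi]$, where $\Psi=\exp(i\theta A+\zeta A^2)v$,
\[
A={\rm diag}(0,a_1,-a_1,\dots,a_m,-a_m),\qquad v=(c_0,c_1,c_1,\dots,c_m,c_m).
\]
The first entries are omitted if $n$ is odd. The squared norm $|\Psi|^2$ is a
function $\Phi(\eta)$ of $\eta=\zeta+\bar\zeta$. Put $e_0=\Psi/|\Psi|$. By
symmetry $\langle A^je_0,e_0\rangle=0$ for odd $j$. Also
\[
u^2:=|Ae_0|^2=\Phi'/\Phi>0,\qquad
\varrho:=|(A^2-u^2)e_0|^2=(\Phi'/\Phi)'>0 .
\]
Thus $e_0$, $e_1=iAe_0/u$ and $e_2=\varrho^{-1/2}(A^2-u^2)e_0$ are unitary.
They satisfy the first equation of \eqref{eq:frame} with
\begin{equation}\label{eq:helmetric}
\omega_1=u\,d\theta,\qquad \omega=\sqrt\varrho\,d\zeta,\qquad
i\rho_0=\tfrac12u^2(d\zeta-d\bar\zeta).
\end{equation}
Hence $s=0$ and $\rho_0(X_1)=0$. Finally,
\[
X_1e_1=-u^{-2}A^2e_0=-e_0-u^{-2}\sqrt\varrho\,e_2 .
\]
So $\rho_1(X_1)=0$, $\Theta_1(X_1)=0$ and $\mu=u^{-2}\sqrt\varrho\ne0$.
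Minimality follows from Lemma \ref{lem:min}.
\end{proof}

\begin{remark}
Some helicoids close up. For integers $0<a_1<a_2$, the map
\[
(\theta,[z,w])\mapsto
[ze^{ia_1\theta},ze^{-ia_1\theta},we^{ia_2\theta},we^{-ia_2\theta}]
\]
is a CR minimal immersion of $S^1\times\CP^1$ into $\CP^3$. It is of type (2)
away from the two circles $zw=0$. Its lift to $S^7$ is one of the ruled
generalized helicoids of \cite{BDJ}, which explains our terminology.
\end{remark}

\section{Uniqueness of CR minimal immersions}\label{sect:5}

Let $\varphi$ be as in Theorem \ref{thm:main}, and let $A,u,c$ be given by
Theorem \ref{thm:killing}.

\begin{theorem}\label{thm:I}
If $\mu\equiv0$, then $\varphi$ is as in Theorem {\rm\ref{thm:main}\,(1)}. If
in addition $M$ is closed, then $M$ is a circle bundle over a closed Riemann
surface $\Sigma$, and $\varphi$ is the composition of a finite covering
$M\to M_{f,h}$ with a minimal join over $\Sigma$.
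\end{theorem}

\begin{proof}
By \eqref{eq:u}, $u$ and $s$ are constant. Multiplying $A$ by a real constant,
and reversing $V_1$ if this constant is negative, we may assume that $u=1$ and
$s\le0$. Write $s=-\cot2t$ with $0<t\le\frac\pi4$. By \eqref{eq:A} and
fullness, $A^2=1+2sA$, so the eigenvalues of $A$ are $\tan t$ and $-\cot t$.
Since $\langle Ae_0,e_0\rangle=0$, we have
\[
e_0=\cos t\,v+\sin t\,v'
\]
with unit vectors $v,v'$ in the two eigenspaces. Then $v,v'$ span the same
plane as $e_0$ and $e_1=iAe_0$. Projecting the first equation of
\eqref{eq:frame} to the eigenspaces gives
\[
dv=i(\rho_0+\tan t\,\omega_1)v+\omega\xi,\qquad
dv'=i(\rho_0-\cot t\,\omega_1)v'+\omega\xi',
\]
with $\xi\perp v$ and $\xi'\perp v'$. So $f=[v]$ and $h=[v']$ descend to
holomorphic maps on each local leaf space. By \eqref{eq:curve},
\eqref{eq:first} and \eqref{eq:domega1},
\[
f^*g=(1-s\tan t)\,\omega\bar\omega,\qquad
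h^*g=(1+s\cot t)\,\omega\bar\omega .
\]
As $s\le0$, the curve $f$ is immersed and $h^*g=\lambda f^*g$ with a constant
$\lambda\in[0,1]$. Locally $\varphi$ factors through $\varphi_{f,h}$, and the
induced map to $M_{f,h}$ is a local diffeomorphism because $\varphi$ is an
immersion. Proposition \ref{prop:join} gives $t=t(\lambda)$.

Now let $M$ be closed. The map $f:M\to\CP^p$ has constant rank $2$, and the
leaves of $V_1$ are the components of its fibres. So they are circles. Their
holonomy is trivial, because $f$ is injective on small transversals. By Reeb
stability they are the fibres of a circle bundle $M\to\Sigma$. The local
diffeomorphism $M\to M_{f,h}$ is then globally defined, and it is a finite
covering by compactness.
\end{proof}

The case $\mu\not\equiv0$ rests on a lemma about exponential sums. Its proof
follows a complex curve to infinity, in the spirit of Bergman's logarithmic
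limit sets \cite{Be}. Let $b_0<\dots<b_n$ be real, with $b_0<0<b_n$, let
$\gamma_j>0$, and put
\[
\Phi_k(\xi,\eta)=\sum_{j=0}^n\gamma_j\,b_j^k\,e^{b_j\xi+b_j^2\eta}.
\]
For real $\eta$, the function $\Phi_0(\cdot,\eta)$ is strictly convex and
proper on $\R$. So the real solutions of $\Phi_1=0$ form the graph of an
analytic function $\xi=\xi(\eta)$, $\eta\in\R$, and $\xi(\eta)$ minimizes
$\Phi_0(\cdot,\eta)$.

\begin{lemma}\label{lem:exp}
Let $n\ge2$ and $C\ge0$. If $\Phi_3^2=C\Phi_0\Phi_2$ on an arc of this graph,
then $C=0$.
\end{lemma}

\begin{proof}
By analyticity the identity holds on the whole graph. Assume $C>0$.

Suppose first that some $b_j=0$. Then
$\gamma_j\le\Phi_0(\xi(\eta),\eta)\le\Phi_0(0,\eta)\to\gamma_j$ as
$\eta\to-\infty$. So all the other terms tend to $0$ along the graph, and
$\Phi_2\to0$. This contradicts
$C\gamma_j\le\Phi_3^2/\Phi_2\le(\max_lb_l^2)\,\Phi_2$. Hence $b_m<0<b_{m+1}$
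for some $m$. Put
\begin{gather*}
\alpha_+=b_0+b_n,\qquad \alpha_-=b_m+b_{m+1},\qquad
L_\pm=\xi+\alpha_\pm\eta,\\
\Gamma=\{(\xi,\eta)\in\C^2:\ \Phi_1=0,\ \Phi_3^2=C\Phi_0\Phi_2\}.
\end{gather*}

\emph{Claim.} Every sequence in $\Gamma$ with $|\re\xi|+|\re\eta|\to\infty$ has
a subsequence for which one of the following holds:
\begin{enumerate}
\item[(a)] $\re\eta\to+\infty$, $\re L_+$ is bounded, and
$C=|b_0b_n|\alpha_+^2$;
\item[(b)] $\re\eta\to-\infty$, $\re L_-$ is bounded, and
$C=|b_mb_{m+1}|\alpha_-^2$.
\end{enumerate}

To prove it, divide the terms $\gamma_je^{b_j\xi+b_j^2\eta}$ by the largest of
their moduli. Along a subsequence the quotients converge to numbers $T_j$, not
all zero. Put $S_k=\sum_jb_j^kT_j$. Then $S_1=0$ and $S_3^2=CS_0S_2$. If three
of the $T_j$ were nonzero, then $\re\xi$ and $\re\eta$ would be bounded,
because three points $(b_j,b_j^2)$ are never collinear. As $S_1=0$ and no $b_j$
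vanishes, exactly two are nonzero, say $T_j$ and $T_k$ with $j<k$. Then
\[
S_0=(1-b_j/b_k)T_j\ne0,\qquad S_2=-b_jb_kS_0,\qquad S_3=(b_j+b_k)S_2 .
\]
Therefore $C=-b_jb_k(b_j+b_k)^2$, and in particular $b_j<0<b_k$.

The $j$-th and $k$-th terms have comparable moduli, so
$\re(\xi+(b_j+b_k)\eta)$ is bounded. Hence we may assume that
$\re\eta\to+\infty$ or $\re\eta\to-\infty$. The logarithm of the modulus of the
ratio of the $l$-th term to the $j$-th is
\[
(b_l-b_j)(b_l-b_k)\re\eta+O(1),
\]
and it is bounded above. If $\re\eta\to+\infty$, this forces $(j,k)=(0,n)$. If
$\re\eta\to-\infty$, it forces $k=j+1$, so $j=m$. This proves the claim.

Both (a) and (b) occur on the real graph. Since $n\ge2$, we have
$|b_0b_n|>|b_mb_{m+1}|$, and so $\alpha_+\ne\alpha_-$. Replacing every $b_j$ by
$-b_j$ if necessary, we may assume that $\alpha_->\alpha_+$. Then
$\re L_-\to+\infty$ in case (a), and $\re L_+\to+\infty$ in case (b). It follows
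that $\re L_+$ and $\re L_-$ are bounded below on $\Gamma$. Choose $\varkappa$
with $\re L_\pm+\varkappa\ge1$ on $\Gamma$. As $L_+,L_-$ are linear coordinates
on $\C^2$, the holomorphic function
\[
\frac1{(L_++\varkappa)(L_-+\varkappa)}
\]
has no zeros on $\Gamma$ and tends to $0$ at infinity in $\Gamma$. But $\Gamma$
is a closed analytic subset of $\C^2$ which contains the real graph, so it has
an irreducible component of positive dimension. This component is not compact,
and the modulus of the function attains a positive maximum on it. By the
maximum principle the function is a nonzero constant there, which is
impossible.
\end{proof}

\begin{theorem}\label{thm:II}
If $\mu\not\equiv0$, then $s\equiv0$ and $\varphi$ is as in Theorem
{\rm\ref{thm:main}\,(2)}.
\end{theorem}

\begin{proof}
By \eqref{eq:u}, $\db\log u=\frac12\mu$. So \eqref{eq:cod} gives
$\db(u^2\mu)=0$, which means that $u^2\mu Z$ projects to a holomorphic vector
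field on each local leaf space. Its zeros are isolated. Hence
$M^*=\{\mu\ne0\}$ is open, dense and connected.

On $M^*$ the vectors $e_0,Ae_0,A^2e_0$ span $E$, by \eqref{eq:A}. So
$\varphi|_{M^*}$ is tangent to the two-dimensional orbits of the action of
$\C^2$ on $\CP^n$ by $\exp(xA+yA^2)$. Thus $\varphi(M^*)$ lies in the orbit of
any one of its points $[v]$, and locally
\[
\varphi=[\exp(xA+yA^2)v],
\]
where $(x,y)$ is an immersion into $\C^2$. By fullness, $v$ is a cyclic vector
of $A$. After a unitary transformation, $A={\rm diag}(b_0,\dots,b_n)$ with
$b_0<\dots<b_n$, and $v=(\sqrt{\gamma_0},\dots,\sqrt{\gamma_n})$ with
$\gamma_j>0$.

With $\xi=2\re x$ and $\eta=2\re y$ we have
$\langle A^ke_0,e_0\rangle=\Phi_k/\Phi_0$. By \eqref{eq:u} and \eqref{eq:A},
\[
\Phi_1=0,\qquad \Phi_2/\Phi_0=u^2,\qquad \Phi_3/\Phi_0=2su^3=2cu .
\]
In particular $b_0<0<b_n$, and $(x,y)$ is a local diffeomorphism into the real
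hypersurface $\xi=\xi(\eta)$. Hence $\Phi_3^2=4c^2\Phi_0\Phi_2$ on an arc of
the graph. Lemma \ref{lem:exp} gives $c=0$. So $s\equiv0$, and $\Phi_3=0$ on
the whole graph.

Differentiating $\Phi_1(\xi(\eta),\eta)=0$, we get $\xi'=-\Phi_3/\Phi_2=0$.
Also $\xi(0)=0$, since $\langle Av,v\rangle=0$. Therefore
$\sum_j\gamma_jb_je^{b_j^2\eta}=0$ for all $\eta$. So the nonzero $b_j$ occur
in pairs $\pm a$ with equal coefficients $\gamma_j$. Writing $x=i\theta$ and
$y=\zeta$, we obtain the stated form.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm:main}.}
Theorems \ref{thm:I} and \ref{thm:II} show that (1) or (2) holds. Propositions
\ref{prop:join} and \ref{prop:hel} give the converse. They also show that the
two cases exclude each other, since $\kappa\equiv0$ in the first and
$\kappa\not\equiv0$ in the second. \qed

\section{CR minimal $3$-spheres and constant scalar curvature}\label{sect:6}

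We use two results of Calabi \cite{Ca}. First, two holomorphic immersions of a
connected Riemann surface into $\CP^n$ which induce the same metric are
congruent. Second, a holomorphic curve of constant curvature in $\CP^n$ is
locally congruent to a Veronese curve $[F_k]$, whose curvature is $4/k$.

For a join, $s$ is constant and $M_{f,h}\to(\Sigma,\omega\bar\omega)$ is a
Riemannian submersion with geodesic fibres. By O'Neill's formulae the scalar
curvature is
\begin{equation}\label{eq:Rjoin}
R=2K-2s^2 .
\end{equation}
So $R$ is constant if and only if $f$ has constant curvature.

\subsection{Proof of Theorem \ref{thm:sphere}}

Let $M=S^3$. If $s\equiv0$, then by \eqref{eq:domega1} and \eqref{eq:u} the
form $\omega_1/u$ is closed and nowhere zero, which is impossible on $S^3$.
By Theorems \ref{thm:II} and \ref{thm:I}, $S^3$ covers a minimal join $M_{f,h}$
over a closed Riemann surface $\Sigma$. Here $\lambda<1$ because $s\ne0$. As
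$S^3\to\Sigma$ has connected fibres, $\Sigma=\CP^1$.

Write $f=[F]$ and $h=[H]$, with homogeneous polynomial maps of degrees $k,\ell$
having no zeros in $\C^2\setminus\{0\}$. Comparing areas gives
$\lambda=\ell/k$, so $k>\ell$. The condition $k\,h^*g=\ell\,f^*g$ says that
$\log(|F|^{2\ell}/|H|^{2k})$ is harmonic on $\CP^1$, hence constant. We rescale
$H$ so that it vanishes.

Formula \eqref{eq:sphere} defines a bundle map from the Hopf bundle $S^3$ to
$M_{f,h}$, which is a covering of degree $k-\ell$ on each fibre. It is
therefore a universal covering, and it agrees with the given covering up to a
diffeomorphism of $S^3$. Conversely, by Proposition \ref{prop:join}, any such
$F,H$ define a CR minimal immersion. As $k\ne\ell$, it is linearly full exactly
when the components of $F$, and those of $H$, are linearly independent.

(1) Choose integers $a,b$ with $ak+b\ell=1$, and put $P=|F|^{2a}|H|^{2b}$. Then
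$P^k=|F|^2$ and $P^\ell=|H|^2$. The rational function $P$ of
$z,w,\bar z,\bar w$ has a polynomial power, so it is a polynomial. It is
positive and of bidegree $(1,1)$, hence a positive definite Hermitian form. A
linear change of $(z,w)$ alters \eqref{eq:sphere} by a diffeomorphism of $S^3$,
so we may assume that $P=|z|^2+|w|^2$. Then $|F|=|F_k|$ and $|H|=|F_\ell|$. So
$F,H$ are unitarily equivalent to $F_k,F_\ell$.

(2) Let $d=\gcd(k,\ell)\ge2$ and, for $b>1$, put
\[
P=(|z|^2+|w|^2)^{d-1}(|z|^2+b|w|^2).
\]
For every $e\ge0$, the power $P^e$ is a combination of all the
$|z^{de-j}w^j|^2$, $0\le j\le de$, with positive coefficients. So
$P^{k/d}=|F|^2$ and $P^{\ell/d}=|H|^2$, where the components of $F$ and $H$ are
positive multiples of all the monomials of degrees $k$ and $\ell$. These maps
satisfy the required conditions, with $n=k+\ell+1$. If $[F]$ had constant
curvature, then $|F|^2$ would be the $k$-th power of a Hermitian form, contrary
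to unique factorization. By \eqref{eq:Rjoin}, $R$ is not constant, so $\varphi$
is not equivariant. The choice $(k,\ell)=(n-1,0)$ gives an example for each
$n\ge3$.

(3) The map \eqref{eq:sphere} is unchanged when $(z,w)$ is multiplied by a
$(k-\ell)$-th root of unity. If it is injective, then $k-\ell=1$ and (1)
applies. \qed

\subsection{Proof of Theorem \ref{thm:scal}}

(1) We first exclude the helicoids. In the notation of Proposition
\ref{prop:hel}, put $x=u^2=\Phi'/\Phi$, and regard $\varrho=dx/d\eta$ as a
function of $x$. By \eqref{eq:helmetric} the metric is
\[
x\,d\theta^2+\frac{dx^2}{4\varrho}+\varrho\,(d\im\zeta)^2 .
\]
The last two terms form the metric of $\Sigma$, for which $K=-2\varrho_{xx}$
and $\Delta u=4(\varrho u_x)_x$. The warped product formula
$R=2K-2\Delta u/u$ gives
\begin{equation}\label{eq:Rhel}
Rx^2=2\varrho-4\Big(x\frac d{dx}\Big)^2\varrho .
\end{equation}
Suppose that $R$ is constant. Since $d/dx=\varrho^{-1}d/d\eta$, equation
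\eqref{eq:Rhel} is an identity between meromorphic functions of $\eta\in\C$.
The exponential sum $\Phi$ has at least two distinct exponents, so it has a
complex zero by Hadamard's factorization theorem. There $x$ has a simple pole,
and $1/x$ is a local coordinate. Expand $\varrho=\sum_{j\le2}\varrho_jx^j$. By
\eqref{eq:Rhel}, $(2-4j^2)\varrho_j=0$ for $j\ne2$. Thus
$dx/d\eta=\varrho_2x^2$, and $1/x$ is an affine function of $\eta$. This is
impossible, since $x$ is positive and non-constant on the whole real axis.

So $\varphi$ is locally a join, and by \eqref{eq:Rjoin} $f$ has constant
curvature. By Calabi's results we may identify $\Sigma$ locally with an open
subset of $\CP^1$ so that $f$ is congruent to $[F_k]$. If $\lambda=0$, then $h$
is constant and we put $\ell=0$. Otherwise $h$ has constant curvature
$4/(\lambda k)$, so $\ell=\lambda k$ is an integer. Then $h$ induces the same
metric as $[F_\ell]$ and is congruent to it. By fullness $n=k+\ell+1$. Up to a
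holomorphic isometry, an open subset of $M$ is therefore mapped into
$M_{k,\ell}$. As $M_{k,\ell}$ is a compact analytic submanifold, all of $M$ is.
If $M=S^3$, then $\lambda<1$ as above, and both $\varphi$ and
$\varphi_{k,\ell}$ are universal coverings of $M_{k,\ell}$.

(2) Let $S$ be the shape operator. The Gauss equation gives
${\rm Ric}=5I-3\,\omega_1\otimes X_1-S^2$. Since $S$ is a trace-free
$3\times3$ matrix, ${\rm tr}\,S^4=\frac12|S|^4$. Therefore
\[
R=12-|S|^2,\qquad |{\rm Ric}-5I|^2=9+6|SX_1|^2+\tfrac12|S|^4 .
\]
So $|S|$ and $|SX_1|$ are constant. The Hopf lift of $M$ is a closed
hypersurface immersed in $S^5$, with shape operator
\[
\begin{pmatrix}S&\pm X_1\\ \pm X_1^{\,t}&0\end{pmatrix}.
\]
This matrix has trace $0$, squared norm $|S|^2+2$ and determinant
$\frac12|S|^2-|SX_1|^2$.

By \cite[Theorem 1.1]{GLLY} (see also \cite{DK}), a closed minimal hypersurface
immersed in $S^5$ with constant scalar curvature and constant Gauss--Kronecker
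curvature is isoparametric. By \cite{GTY}, a hypersurface of an
even-dimensional complex projective space whose Hopf lift is isoparametric is
homogeneous. By \cite{Ta}, the homogeneous hypersurfaces of $\CP^2$ are the
geodesic spheres and the tubes around the standard conic. Each of these
families has exactly one minimal member, and these are the images of the two
immersions into $\CP^2$ listed in \cite{HYL}. \qed

\begin{thebibliography}{99}

\bibitem{BDJ}
Barbosa, J. L. M., Dajczer, M., Jorge, L. P.: {\it Minimal ruled submanifolds
in spaces of constant curvature}, Indiana Univ. Math. J. {\bf 33}, 531--547
(1984).

\bibitem{Be}
Bergman, G. M.: {\it The logarithmic limit-set of an algebraic variety},
Trans. Amer. Math. Soc. {\bf 157}, 459--469 (1971).

\bibitem{BJRW}
Bolton, J., Jensen, G. R., Rigoli, M., Woodward, L. M.: {\it On conformal
minimal immersions of $S^2$ into $\CP^n$}, Math. Ann. {\bf 279}, 599--620
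(1988).

\bibitem{Ca}
Calabi, E.: {\it Isometric imbedding of complex manifolds}, Ann. of Math.
{\bf 58}, 1--23 (1953).

\bibitem{DK}
Deng, Q., Kou, Y.: {\it Closed minimal hypersurfaces in $S^5(1)$ with constant
scalar and Gauss--Kronecker curvatures}, arXiv:2607.06588.

\bibitem{DO}
Djori\'c, M., Okumura, M.: {\it CR submanifolds of complex projective space},
Developments in Mathematics 19, Springer, New York, 2010.

\bibitem{FPX}
Fei, J., Peng, C.-K., Xu, X.-W.: {\it Equivariant totally real $3$-spheres in
the complex projective space $\CP^n$}, Differential Geom. Appl. {\bf 30},
262--273 (2012).

\bibitem{GLLY}
Ge, J., Liu, T., Luo, K., Yan, W.: {\it Rigidity of closed minimal
hypersurfaces in $S^5$}, arXiv:2606.29246.

\bibitem{GTY}
Ge, J., Tang, Z., Yan, W.: {\it A filtration for isoparametric hypersurfaces in
Riemannian manifolds}, J. Math. Soc. Japan {\bf 67}, 1179--1212 (2015).

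\bibitem{HYL}
Hu, Z., Yin, J., Li, Z.: {\it Equivariant CR minimal immersions from $S^3$ into
$\CP^n$}, arXiv:1702.00883.

\bibitem{Li}
Li, Z.-Q.: {\it Minimal $S^3$ with constant curvature in $\CP^n$}, J. London
Math. Soc. {\bf 68}, 223--240 (2003).

\bibitem{LH}
Li, Z.-Q., Huang, A.-M.: {\it Constant curved minimal CR $3$-spheres in
$\CP^n$}, J. Aust. Math. Soc. {\bf 79}, 1--10 (2005).

\bibitem{Ta}
Takagi, R.: {\it On homogeneous real hypersurfaces in a complex projective
space}, Osaka J. Math. {\bf 10}, 495--506 (1973).

\bibitem{ZSZ}
Zhang, L., Su, M., Zhang, P.: {\it On CR submanifolds of maximal CR dimension
with flat normal connection of a complex projective space}, arXiv:1512.08226.

\bibitem{Zh}
Zhang, Y.: {\it Common-source assembly for spherical minimal immersions},
arXiv:2611.00984.

\end{thebibliography}
\end{document}
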